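\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\jn}[1]{\langle #1\rangle}

\title{\bf The Tur\'an number of an arbitrary linear tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a $k$-uniform linear forest, $k\ge3$, and let $\sigma$ be the least size of a set meeting each of its edges exactly once. We prove that $\ex(n,H)=(\sigma-1)\binom n{k-1}+O(n^{k-2})$. Earlier results of this form required vertices of degree one in every edge. If $k\ge5$, or if $k=4$ and $H$ is the expansion of a graph, we also reduce the exact value to a finite problem: for large $n$ some extremal family is determined by its traces on a bounded set, so $\ex(n,H)$ is a polynomial in $n$. One consequence is F\"uredi's conjecture on $4$-uniform stars.
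\end{abstract}

\section{Definitions: linear forests, cross-cuts, juntas}

A {\it $k$-graph} is a family of $k$-element sets, its {\it edges}. The {\it Tur\'an number} $\ex(n,H)$ is the largest size of a $k$-graph on $[n]=\{1,\dots,n\}$ with no copy of $H$. An $H$-free family of this size is {\it extremal}. We write $\cF-A$ for the family of edges of $\cF$ that avoid $A$. The {\it link} of a vertex $x$ is $\{E\setminus\{x\}:x\in E\in\cF\}$. The {\it transversal number} $\tau(\cF)$ is the least size of a set meeting all members of $\cF$. Thus $\tau(\cF)>N$ means that every set of at most $N$ vertices is avoided by some member. In particular $\tau(\emptyset)=0$ and $\tau(\{\emptyset\})=\infty$.

A $k$-graph is a {\it linear forest} if its edges can be listed so that each has at most one vertex in the union of the earlier ones. Equivalently, its vertex--edge incidence graph has no cycle. A connected linear forest is a {\it linear tree}. The list may begin with the edges of any given subtree. The {\it star} $\cS_p$ consists of $p$ edges that share a vertex, the {\it center}, and are otherwise disjoint. The {\it expansion} $T^{(k)}$ of a graph forest $T$ arises by giving each edge $k-2$ new vertices of its own. So the expansions are those linear forests in which no edge has three vertices of degree greater than one.

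A {\it cross-cut} of $H$ is a set containing exactly one vertex of each edge. Every linear forest has one, and $\sigma=\sigma(H)$ denotes the least size of a cross-cut. Throughout the paper
$$t:=\sigma(H)-1 .$$
For $J\subseteq[n]$ the {\it trace} of a set $E$ is $E\cap J$. Given a family $\cP$ of subsets of $J$, the {\it junta} $\jn{J,\cP}$ consists of all $k$-subsets of $[n]$ with trace in $\cP$. Whether it contains $H$ does not depend on $n$, once $n\ge|J|+|V(H)|$.

The forbidden forest $H$ is fixed and nonempty, $k\ge3$, and $n\to\infty$. Implied constants depend only on $H$.

\section{Preliminaries: stars, expansions, exact results}

Let $\varphi(p)$ be the largest size of a graph whose maximum degree and matching number are both less than $p$. Abbott, Hanson and Sauer~\cite{AHS} showed that $\varphi(p)=p^2-p$ for odd $p$ and $\varphi(p)=p^2-\frac32p$ for even $p$. Frankl and F\"uredi~\cite{FF} proved
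\begin{equation}\label{eq:star}
\ex(n,\cS_p)=(\varphi(p)+o(1))\binom n{k-2}
\end{equation}
for $k\ge5$, and Chung and Frankl~\cite{CF} solved the case $k=3$. F\"uredi~\cite{F} \textbf{conjectured} that \eqref{eq:star} also holds for $k=4$, where the order of magnitude is known~\cite{FF,BDST}.

The main theorem of~\cite{F} states that
\begin{equation}\label{eq:old}
\ex(n,H)=(\sigma-1+o(1))\binom n{k-1}
\end{equation}
when $H=T^{(k)}$ and $k\ge4$. Kostochka, Mubayi and Verstra\"ete~\cite{KMV} proved the same for $H=T^{(3)}$. F\"uredi and Jiang~\cite{FJ} extended \eqref{eq:old}, for $k\ge4$, to the subgraphs of hypertrees in which every edge has two vertices of degree one. They also proved stability, and obtained the error term $O(n^{k-2})$ for these hypertrees themselves. The junta method~\cite{KL,KLLM} applies when most vertices of each edge have degree one. None of these results covers a linear tree with an edge all of whose vertices lie in further edges. The question of the asymptotics for other linear trees was raised by F\"uredi, Jiang and Seiver~\cite[Section 7.4]{FJS}.

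The recent proof of Kalai's conjecture, presented by Mubayi and Verstra\"ete~\cite{MV}, gives the upper bound $\frac{v-k}k\binom n{k-1}$ for every linear forest on $v$ vertices. This matches \eqref{eq:old} only when $\sigma=v/k$.

Exact values for large $n$ are known for matchings~\cite{E}, for paths~\cite{FJS}, and for several classes of expanded trees~\cite{FJ,LSY,HW}. Kupavskii and Noskov~\cite{KN} found $\ex(n,\cS_p)$ for odd $p$ and $k\ge5$; see also Hou and Wang~\cite{HW}. For $k$ large in terms of $p$ they reduced $\ex(n,\cS_p)$ to a finite problem, and they announced similar reductions for other Tur\'an problems. The exact value for all expanded forests is posed as a problem at the end of~\cite{F}.

Our aim is to prove \eqref{eq:old} for every linear forest, with the best possible order of error, and then to treat the exact problem.

\section{Small covers, two crude upper bounds}

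We shall not need the delta-system method. The following two observations take its place.

\begin{lemma}\label{le:order}
Let $H$ be a linear tree on $v$ vertices and let $\cF$ be $H$-free. The vertices can be ordered, and each vertex $x$ can be given a set $D(x)$ of at most $v$ other vertices, so that every edge whose first vertex is $x$ meets $D(x)$. In particular, any $m$ vertices span at most $vm^{k-1}$ edges.
\end{lemma}

\begin{proof}
Every nonempty subfamily has a vertex whose link is nonempty and has $\tau\le v$, since otherwise $H$ could be embedded edge by edge. Put such a vertex first, delete its edges, and repeat.
\end{proof}

Now let $\cF$ be $\cS_p$-free. For each $x$ take a maximal star with center $x$, and let $C(x)$ be the set of its other vertices. Then $|C(x)|\le(p-1)(k-1)$, and every edge through $x$ meets $C(x)$. A pair $\{x,y\}$ is {\it mutual} if $x\in C(y)$ and $y\in C(x)$. An edge is {\it standard} if it is a disjoint union $R\cup B$, where $R$ is a mutual pair and $C(z)$ meets $R$ for every $z\in B$. It is {\it double} if $k=4$ and it is the union of two mutual pairs.

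\begin{lemma}\label{le:star}
An $\cS_p$-free $k$-graph on $[n]$ has $O(n^{k-2})$ edges. If $k\ge4$, all but $O(n^{k-3})$ of them are standard or double.
\end{lemma}

\begin{proof}
For an edge $E$ choose $g(x)\in C(x)\cap E$ for every $x\in E$. The arrows $x\to g(x)$ split $E$ into components of size at least two. Take as {\it sources} the vertices outside the image of $g$, together with one vertex from each component that is a cycle. Every vertex of $E$ can be reached from a source, so there are $O(n^j)$ edges with $j$ sources. A component of size two has one source, and a component of size $m\ge3$ has at most $m-2$. Hence $j\le k-2$. If $k\ge4$ and $j=k-2$, then either $E$ consists of two components of size two, or the image of $g$ is a single mutual pair.
\end{proof}

\section{The main results, all linear forests}

\begin{theorem}\label{th:main}
For every $k\ge3$ and every $k$-uniform linear forest $H$,
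$$\ex(n,H)=(\sigma(H)-1)\binom n{k-1}+O(n^{k-2}).$$
\end{theorem}

The order of the error cannot be lowered, as stars and matchings show. The proof includes a stability theorem (Theorem~\ref{th:stab}).

Let $S$ be a minimum cross-cut. For $s\in S$ let $H_s$ be the star formed by the edges through $s$. Call $s$ {\it terminal} if at most one vertex of $H_s$ lies in edges outside $H_s$. We shall see that terminal vertices always exist. The next theorem was proved in~\cite{FJ} for expansions with $k\ge4$.

\begin{theorem}\label{th:term}
Suppose that a minimum cross-cut of the linear forest $H$ has a terminal vertex of degree $p$. If $k\ge4$ or $p=1$, then for large $n$
$$\ex(n,H)\le\binom nk-\binom{n-t}k+\ex(n-t,\cS_p).$$
If $p=1$ and $\tau(H)=\sigma(H)$, then $\ex(n,H)=\binom nk-\binom{n-t}k$, and the only extremal families are formed by all $k$-sets meeting a fixed $t$-set.
\end{theorem}

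For example, attach a pendant edge to each vertex of a single $k$-edge. This tree has Tur\'an number $\binom nk-\binom{n-k+1}k$ for every $k\ge3$ and large $n$.

\begin{theorem}\label{th:junta}
Let $H$ be a $k$-uniform linear forest, where either $k\ge5$, or $k=4$ and $H$ is an expansion. There is a constant $m=m(H)$ such that for all large $n$ some extremal family is a junta $\jn{J,\cP}$ with $|J|\le m$. Hence $\ex(n,H)$ agrees with a polynomial for large $n$. Moreover,
\begin{equation}\label{eq:second}
\ex(n,H)=t\binom n{k-1}+c(H)\binom n{k-2}+O(n^{k-3}).
\end{equation}
Here $c(H)$ is the maximum of $|\Gamma|-t|J|$ over all sets $J$, all $t$-sets $A\subseteq J$ and all graphs $\Gamma\subseteq\binom J2$ for which $\jn{J,\binom A1\cup\Gamma}$ is $H$-free.
\end{theorem}

This covers every expansion with $k\ge4$. It is a reduction to a finite problem and not a closed formula. For $H=\cS_p$ we have $t=0$, and the junta of $\Gamma$ is $H$-free exactly when the maximum degree and the matching number of $\Gamma$ are less than $p$. So $c(\cS_p)=\varphi(p)$, which confirms the conjecture mentioned after \eqref{eq:star}.

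\begin{corollary}
For $k=4$ and every fixed $p$ we have $\ex(n,\cS_p)=\varphi(p)\binom n2+O(n)$.
\end{corollary}

\section{The product construction, embedding star by star}\label{S:prod}

The lower bound is the one used in~\cite{F}. If $|A|=t$, then $A$ is a cross-cut of $\jn{A,\binom A1}$. So this family is $H$-free and
\begin{equation}\label{eq:lower}
\ex(n,H)\ge t\binom{n-t}{k-1}.
\end{equation}
If $t=0$, then $H$ is a star. In this case Theorem~\ref{th:main} follows from Lemma~\ref{le:star}, and Theorem~\ref{th:term} is trivial. Assume $t\ge1$ until Section~\ref{S:junta}.

Join each $s\in S$ to the other vertices of $H_s$. The resulting bipartite graph is a contraction of the incidence graph, so it is a forest. Delete its leaves outside $S$ and take a vertex of degree at most one in what remains. This is a terminal vertex (compare the detachable limbs of~\cite{FJ}). Fix a terminal vertex $s_0$, of degree $p$.

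We may assume that $H$ is connected. Indeed, take $s'\in S\setminus\{s_0\}$. For each component not containing $s'$ add an edge consisting of $s'$, one vertex of that component outside $S$, and $k-2$ new vertices. The result is a linear tree containing $H$, and $S$ is still a minimum cross-cut. If $H_{s_0}$ has a vertex lying in other edges, we use that vertex for its component, so $s_0$ stays terminal of degree $p$. From now on $v$ is the number of vertices of this tree.

By a {\it piece} of $H$ we mean a connected union of stars $H_s$, or a single vertex outside $S$. A vertex of a piece is {\it open} if it lies in an edge outside the piece. Open vertices are not in $S$, and any further star meets the piece in at most one vertex.

Let $\cF\subseteq\binom{[n]}k$ and $L\subseteq[n]$, and assign an integer {\it level} $\lambda(x)\ge0$ to every $x\notin L$. For $a\in L$ let $\cL_r(a)$ consist of those sets in the link of $a$ that avoid $L$ and have only vertices of level at least $r$. We call $\lambda$ a {\it level function} if for every $x$ with $\lambda(x)=r\ge1$ there are $r$ vertices $a\in L$ such that both $\cL_r(a)$ and the link of $x$ in $\cL_r(a)$ have $\tau>v$.

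\begin{lemma}\label{le:ext}
Let $\lambda$ be a level function, and let $H_0$ be a piece of $H$ that omits $r$ stars. Suppose that $H_0$ is embedded in $\cF-L$ with all open vertices at level at least $r$. Then the embedding extends to $H$, using exactly $r$ vertices of $L$. The same holds for any linear tree on at most $v$ vertices with a given cross-cut.
\end{lemma}

\begin{proof}
Add the stars one at a time. The next star $H_s$ meets the current piece in a vertex whose image $x$ has level $r'\ge r$. Fewer than $r$ vertices of $L$ have been used, so one of the $r'$ vertices $a$ belonging to $x$ is unused. Map $s$ to $a$, and choose the edges of $H_s$ from $\cL_{r'}(a)$ greedily, the first one through $x$. All new vertices outside $L$ have level at least $r$.
\end{proof}

Starting from a single vertex, we see that $\lambda\le t$ whenever $\cF$ is $H$-free.

\section{Edges built on a graph of small degree, the key lemma}

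An $H$-free family may have $\Omega(n^{k-1})$ edges of the following kind: an edge of a graph of bounded degree, together with $k-2$ arbitrary vertices. For expansions with $k\ge4$ this cannot happen, and it is the main new difficulty. We show that such edges can only use the room left by vertices of level less than $t$.

Let $\cF$ be $H$-free, with a level function $\lambda$ for the set $L$. Let $G$ be a graph on $[n]\setminus L$ of maximum degree at most $\Delta$, where $\Delta\ge2$. Two vertices are {\it close} if their distance in $G$ is at most $\sigma$. Let $\cE\subseteq\cF-L$ be a family in which every edge $E$ contains exactly one close pair $P(E)$, and suppose that this pair is an edge of $G$. The vertices of $B(E):=E\setminus P(E)$ are {\it free} in $E$.

\begin{lemma}\label{le:key}
There are a subfamily $\cE^*\subseteq\cE$ with $|\cE\setminus\cE^*|=O(\Delta^{\sigma+2}n^{k-2})$, an integer function $\rho$ with $0\le\rho(x)\le t-\lambda(x)$, and a function $f$ on $[n]\setminus L$ with at most $2t+1$ values, such that the following hold.

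{\rm(i)} In the graph $G^*:=\{P(E):E\in\cE^*\}$ each vertex $x$ has at most $\rho(x)$ neighbors $y$ with $\rho(y)\le\rho(x)$.

{\rm(ii)} If $E\in\cE^*$, $P(E)=\{u,u'\}$ and $\rho(u)\ge\rho(u')$, then $f(w)<f(u)$ for all $w\in B(E)$.
\end{lemma}

\begin{proof}
Put $N=v\Delta^{\sigma+1}$. Call a subfamily of $\cE$ {\it clean} if it has these two properties.

--- For each pair $P$ that occurs, the sets $B(E)$ with $P(E)=P$ have $\tau>N$.

--- For each vertex $w$ that occurs as a free vertex, the sets $E\setminus\{w\}$ with $w\in B(E)$ have $\tau>N$.

\noindent
Any subfamily can be made clean by repeatedly deleting the edges belonging to an offending $P$ or $w$. There are at most $\Delta n$ pairs, and each costs at most $Nn^{k-3}$ edges. At most $2\Delta n^{k-3}$ edges contain a given free vertex and a second given vertex, so each $w$ costs at most $2N\Delta n^{k-3}$ edges. Thus one cleaning removes $O(N\Delta n^{k-2})$ edges.

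We define clean families $\cE_t\supseteq\dots\supseteq\cE_0$. Obtain $\cE_t$ by cleaning $\cE$. Given $\cE_j$ with $j\ge1$, let $X_j$ be the set of vertices that are free in some edge of $\cE_j$. An edge $E\in\cE_j$ is {\it $j$-special for $x$} if $x\in B(E)$ and $E\setminus\{x\}$ meets $X_j$. Call $x$ {\it $j$-flexible} if these sets $E\setminus\{x\}$ have $\tau>N$. For $k\ge4$ every vertex of $X_j$ is $j$-flexible. A {\it $j$-partner} of $x$ is a vertex $y$ such that $\{x,y\}=P(E)$ for some $E\in\cE_j$. Call $x$ {\it $j$-weak} if
$$\lambda(x)\le t-j,\qquad x\text{ is not $j$-flexible},\qquad x\text{ has between $1$ and $j$ $j$-partners}.$$
At stage $j$ we remove all edges $E$ for which $P(E)$ contains a $j$-weak vertex, and then we clean. This gives $\cE_{j-1}$. A vertex is $j$-weak for at most one $j$. Let $\rho(x)$ be this $j$, and put $\rho(x)=0$ if there is none.

\medskip\noindent{\bf Claim.} {\it $\cE_0=\emptyset$.}

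Suppose not. We embed pieces consisting of $j=1,2,\dots$ stars, keeping the following property. The image of every vertex outside $S$ lies in an edge $E\in\cE_{j-1}$, and it lies in $P(E)$ if $k=3$. Apart from at most one {\it partner step} for each star after the first, every new vertex will be {\it fresh}, that is, neither equal nor close to a vertex of an earlier edge. Freshness excludes at most $N$ vertices. For $j=1$, map the center of a star to a free vertex of $\cE_0$, and use cleanness to find the edges.

Suppose that $j\le t$ stars have been embedded. We first note that each used vertex has at most $j$ used neighbors in $G$. Group the used vertices into clusters. Each fresh pair $P(E)$ and each other fresh vertex is the seed of a cluster, and a vertex added in a partner step joins the cluster of its partner. Different seeds are at distance greater than $\sigma$, and there have been at most $j-1$ partner steps. Hence no edge of $G$ joins two clusters, and every cluster has at most $j+1$ vertices.

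If all open vertices have level at least $\sigma-j$, then Lemma~\ref{le:ext} gives a copy of $H$. So some open vertex has an image $x$ with $\lambda(x)\le t-j$. It lies in an edge $E\in\cE_{j-1}$. If $x\in B(E)$, then $k\ge4$ and $x$ is $j$-flexible. If $x\in P(E)$, then $x$ is not $j$-weak. So one of two cases occurs.

If $x$ is $j$-flexible, take a $j$-special edge $E'$ for $x$ whose other vertices are fresh. Otherwise $x$ has at least $j+1$ $j$-partners, and one of them, $y$, is unused. Take $E'\in\cE_j$ with $P(E')=\{x,y\}$ and with $B(E')$ fresh. This is a partner step.

In both cases $E'$ contains a new vertex $w\in X_j$, which we choose in $B(E')$ in the second case. Map the center of a new star through $x$ to $w$, and its edge through $x$ to $E'$. Map its other edges to edges of $\cE_j$ in which $w$ is free and all other vertices are fresh. For $k=3$ every new vertex other than $w$ belongs to the pair of its edge. So the required property holds for $j+1$. At $j=\sigma$ we have a copy of $H$, and this contradiction proves the Claim.

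\medskip
Let $\cE^*$ consist of the edges removed because of a weak vertex, except those that are $j$-special for some $j$-weak vertex $x$, for any $j$. There are at most $2N\Delta n^{k-3}$ exceptions for each $x$. With the Claim this gives the bound on $|\cE\setminus\cE^*|$.

An edge $E\in\cE^*$ is removed at the stage $j\ge1$ equal to the larger value of $\rho$ on $P(E)$, and so it belongs to $\cE_j$. This gives (i).

For (ii), recall that $X_1\subseteq\dots\subseteq X_t$. Let $\beta(x)$ be the least $j$ with $x\in X_j$, or $t+1$ if there is none, and put
$$f(x):=\max\{\rho(x),\ \beta(x)-\tfrac12\}\in\{\tfrac12,1,\dots,t+\tfrac12\}.$$
Let $j=\rho(u)$ and $w\in B(E)$. Then $\beta(w)\le j$. If $\rho(w)<j$, then $f(w)<j\le f(u)$. If $\rho(w)=i\ge j$, then $E\in\cE_i$ and $E$ is not $i$-special for $w$. Thus $u\notin X_i$, and $f(u)\ge i+\frac12>i=f(w)$.
\end{proof}

\section{Proof of the Main Theorem}\label{S:main}

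We first obtain the asymptotics, together with stability. As in~\cite{F}, we set aside the vertices of large degree in a sparse auxiliary graph.

\begin{theorem}\label{th:stab}
Let $\cF\subseteq\binom{[n]}k$ be $H$-free with $|\cF|\ge(t-o(1))\binom n{k-1}$. Then there is a $t$-set $A$ such that $\cF$ differs from $\jn{A,\binom A1}$ in $o(n^{k-1})$ edges.
\end{theorem}

\begin{proof}
Take the order and the sets $D(x)$ of Lemma~\ref{le:order}, and put $K=\lceil\log n\rceil$. Let $L$ be the set of vertices lying in more than $K$ of the sets $D(x)$, so that $|L|\le vn/K$. Let $G$ be the graph on $[n]\setminus L$ formed by the pairs $\{x,y\}$ with $y\in D(x)$. Its degrees are at most $\Delta:=K+v$.

For each edge $E$, with first vertex $x$, fix $y\in D(x)\cap E$. Discard $E$ if $E\setminus\{y\}$ meets $L$. This happens for $O(|L|n^{k-2})$ edges. Also discard $E$ if it avoids $L$ and contains a close pair other than $\{x,y\}$. This happens for $O(\Delta^{\sigma+1}n^{k-2})$ edges. Both numbers are $o(n^{k-1})$. The remaining edges that avoid $L$ form a family $\cE$ as in Lemma~\ref{le:key}. The others form a family $\cF'$ of sets $Q\cup\{a\}$ with $a\in L$ and $Q\cap L=\emptyset$.

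Below, $Q$ runs over the $(k-1)$-subsets of $[n]\setminus L$. Put $A(Q):=\{a\in L:Q\cup\{a\}\in\cF'\}$. This is a subset of $D(x)$ for the first vertex $x$ of $Q$, so $|A(Q)|\le v$. For $1\le r\le v$ let $\cQ_r:=\{Q:|A(Q)|=r\}$, and prune these families as follows. Suppose that for some $r$, some $a\in L$ and some set $X$ with $|X|\le1$, the family
$$\{Q\setminus X:\ X\subseteq Q\in\cQ_r,\ a\in A(Q)\}$$
is nonempty and has $\tau\le v$. Then delete all these $Q$, of which there are at most $vn^{k-2-|X|}$, and repeat. Each triple $(r,a,X)$ is used at most once, so $O(|L|n^{k-2})$ sets are lost. From now on $\cQ_r$ denotes the pruned family.

Let $\lambda(x)$ be the largest $r$ such that $x$ lies in a member of $\cQ_r$, or $0$ if there is none. By the pruning, $\lambda$ is a level function. Hence $\lambda\le t$. Writing $\lambda(Q):=\min_{x\in Q}\lambda(x)$, we have
\begin{equation}\label{eq:one}
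|\cF'|=\sum_{r\le t}r|\cQ_r|+o(n^{k-1})\le\sum_Q\lambda(Q)+o(n^{k-1}).
\end{equation}

Apply Lemma~\ref{le:key}. Assign each $E\in\cE^*$ to $Q=B(E)\cup\{u\}$, where $u$ is a vertex of $P(E)$ with the larger value of $\rho$. By (ii), $u$ is the unique vertex of $Q$ at which $f$ is largest. By (i), $Q$ receives at most $\rho(u)\le t-\lambda(Q)$ edges, and it receives none if $f$ is constant on $Q$. Suppose that exactly $m$ vertices have level less than $t$. At least $m/(2t+1)$ of them have the same value of $f$, so
\begin{equation}\label{eq:two}
|\cE^*|\le\sum_Q(t-\lambda(Q))-\binom{\lceil m/(2t+1)\rceil}{k-1}.
\end{equation}
Adding \eqref{eq:one} and \eqref{eq:two}, we get $|\cF|=(t+o(1))\binom n{k-1}$ and $m=o(n)$. Now \eqref{eq:two} gives $|\cE^*|=o(n^{k-1})$, and then \eqref{eq:one} gives $|\cQ_t|=(1-o(1))\binom n{k-1}$.

Suppose that $Q,Q'\in\cQ_t$ share a vertex $x$ and that $A(Q)\ne A(Q')$. The tree $H\setminus H_{s_0}$ consists of $t$ stars. By Lemma~\ref{le:ext} we can embed it so that its common vertex with $H_{s_0}$ goes to $x$ and only $t$ vertices of $L$ are used. Some $a\in A(Q)\cup A(Q')$ is unused, and by the pruning we can add $H_{s_0}$ with center $a$. This contradiction shows that $A(Q)$ is constant on each component of $\cQ_t$.

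Finally, some vertex lies in $(1-o(1))\binom n{k-2}$ members of $\cQ_t$. Its component has $(1-o(1))n$ vertices, and so it contains all but $o(n^{k-1})$ members of $\cQ_t$. Take for $A$ the value of $A(Q)$ on this component.
\end{proof}

\noindent{\bf The error term.} Let $\cF$ be $H$-free, of size at least the bound \eqref{eq:lower}, and take $A$ from Theorem~\ref{th:stab}. Let $\cQ$ consist of the $(k-1)$-sets $Q\subseteq[n]\setminus A$ with $Q\cup\{a\}\in\cF$ for all $a\in A$. Starting with $[n]\setminus A$, repeatedly delete a vertex whose link in the remaining part of $\cQ$ has $\tau\le v$. Let $Y$ be the set of deleted vertices and $U$ the set of remaining ones. At most $v|Y|n^{k-3}$ members of $\cQ$ meet $Y$. Since $\cQ$ has density $1-o(1)$, it follows that $|Y|=o(n)$. It also follows that the number $\mu$ of members of $\jn{A,\binom A1}$ missing from $\cF$ satisfies
\begin{equation}\label{eq:mu}
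\mu\ge(1-o(1))|Y|\binom n{k-2}.
\end{equation}
For $L=A$, the function equal to $t$ on $U$ and to $0$ on $Y$ is a level function. Lemma~\ref{le:ext} with $H_0=H_{s_0}$ shows that
\begin{equation}\label{eq:nostar}
\text{no copy of $\cS_p$ in $\cF-A$ has a vertex of $U$ other than its center.}
\end{equation}
Split $\cF-A$ into $\cF_0$, $\cF_1$ and $\cF_2$, according as an edge has none, one, or at least two of its vertices in $U$. By \eqref{eq:nostar}, $\cF_2$ is $\cS_p$-free. By Lemma~\ref{le:order}, $|\cF_0|=O(|Y|^{k-1})$.

\medskip\noindent{\it The case $k\ge4$ or $p=1$.} If $p=1$, then $\cF_1=\emptyset$. If $k\ge4$, then by \eqref{eq:nostar} the link of each $y\in Y$ in $\cF_1$ has $\tau\le v$, and so $|\cF_1|=O(n|Y|^{k-2})$. In both cases $|\cF_0|+|\cF_1|=o(|Y|n^{k-2})$. By \eqref{eq:mu},
\begin{equation}\label{eq:final}
|\cF|\le\binom nk-\binom{n-t}k+\ex(n-t,\cS_p)-\frac\mu2 .
\end{equation}
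With Lemma~\ref{le:star} this proves Theorem~\ref{th:main} in the present case. It also proves the bound in Theorem~\ref{th:term}. If $\tau(H)=\sigma(H)$, the family of all $k$-sets meeting $A$ is $H$-free. For $p=1$, a family of that size has $\mu=0$ by \eqref{eq:final}, hence $Y=\emptyset$ and $\cF-A=\emptyset$. This completes the proof of Theorem~\ref{th:term}.

\medskip\noindent{\it The case $k=3$ and $p\ge2$.} Keep $\lambda=t$ on $U$. For $y\in Y$ let $\lambda(y)$ now be the number of $a\in A$ such that $\{a,y,w\}\in\cF$ for more than $v$ vertices $w\in U$. This is again a level function. Put $\omega(y):=\max\{1,t-\lambda(y)\}$. Since at most $v|Y|$ members of $\cQ$ meet $Y$, we have
\begin{equation}\label{eq:mu3}
\mu\ge|U|\sum_{y\in Y}\omega(y)-O(|Y|).
\end{equation}
Let $G$ consist of the pairs in $Y$ that lie in at least $p$ edges of $\cF_1$. Its degrees are less than $p$, by \eqref{eq:nostar}. Let $\cE$ be the family of edges of $\cF_1$ that contain a pair of $G$. Lemma~\ref{le:key}, with $\Delta=p$, gives
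\begin{equation}\label{eq:F1}
|\cF_1|\le|G^*||U|+O(n+|Y|^2).
\end{equation}
Charge each edge of $G^*$ to its endpoint with the larger $\rho$, and split the charge equally in case of a tie. By (i), a vertex $y$ receives at most $\rho(y)\le\omega(y)$. If $y$ has no neighbor with smaller $\rho$, it receives at most $\rho(y)/2\le\omega(y)-\frac12$. From any vertex of $Y$ we reach a vertex of this kind in at most $t$ steps along $G^*$, so there are at least $|Y|/p^{t+1}$ of them. Therefore $|G^*|\le\sum_y\omega(y)-|Y|/(2p^{t+1})$. With \eqref{eq:mu3} and \eqref{eq:F1} this gives
$$|\cF|\le\binom n3-\binom{n-t}3+O(n)+O(|Y|^2)-\frac{|Y||U|}{2p^{t+1}}.$$
Since $|Y|=o(n)$, Theorem~\ref{th:main} follows. \qed

\section{Juntas, proof of the exact result}\label{S:junta}

Let $H$ be as in Theorem~\ref{th:junta}, possibly disconnected, and let $\cF$ be extremal for $H$. If $t\ge1$, apply Section~\ref{S:main} to the tree containing $H$ and keep the notation $A$, $U$, $\cF_2$. By \eqref{eq:lower}, \eqref{eq:mu} and \eqref{eq:final} we have $\mu=O(n^{k-2})$ and $|Y|=O(1)$. If $t=0$, put $A=\emptyset$, $U=[n]$, $\cF_2=\cF$ and $v=|V(H)|$. The sets $C(x)$, and the terms standard and double, refer to the $\cS_p$-free family $\cF_2$. Note that $|C(x)|\le v$.

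We determine $\cF$ one trace size at a time, as Kupavskii and Noskov~\cite{KN} do for sunflowers. We use repeatedly that a copy of $H$ has at most one edge through a given pair.

\subsection{Moving a copy of $H$ into $\cF$}

Let $W\subseteq[n]\setminus J$, $P\subseteq J$ and $x\notin J$. Call $(P,x)$ {\it extendable in $W$} if for every set $Z$ of at most $v$ vertices there is an edge $E\in\cF$ with trace $P$ such that $x\in E$ and $E\setminus(P\cup\{x\})\subseteq W\setminus Z$. Say that $W$ {\it supports} $\cP$ if $|W|>v$ and $(P,x)$ is extendable in $W$ for all $P\in\cP$ and $x\in W$.

Suppose that $W$ supports $\cP$. Take a copy of $H$ in $\binom{[n]}k$ in which all edges outside a subtree $H_0$, possibly empty, have their traces in $\cP$. Suppose that $\psi$ embeds $H_0$ in $\cF$, fixes the vertices in $J$, and maps the other vertices outside $J$. Suppose also that $(E\cap J,\psi(x))$ is extendable in $W$ whenever an edge $E\notin H_0$ contains a vertex $x\notin J$ of $H_0$. Then $\cF$ contains $H$. Indeed, we can add the other edges one at a time, each having at most one old vertex, keeping $J$ fixed and taking the other new vertices from $W$. We call this {\it moving} the copy.

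\begin{lemma}\label{le:move}
Suppose that $W$ supports $\cP$.

{\rm(a)} The junta $\jn{J,\cP}$ is $H$-free.

{\rm(b)} Let $E\in\cF$ and $E\cap J\subseteq R\subseteq E$, where $|R|\ge2$ and $E\setminus R\subseteq W$. For each $x\in R\setminus J$ and each $P$ such that $(P,x)$ is not extendable in $W$, delete from $\jn{J,\cP}$ the sets through $x$ with trace $P$. Then add all $k$-sets that contain $R$ and have trace $E\cap J$. The resulting family is $H$-free.
\end{lemma}

\begin{proof}
For (a) take $H_0$ empty. By (a), a copy of $H$ in the family of (b) uses an added set, and it uses only one because $|R|\ge2$. Take this edge as $H_0$, and map it onto $E$ fixing $R$.
\end{proof}

Let $1\le i\le k-2$ and $b:=k-i-1$. An {\it $i$-approximation} is a pair $(J,\cP)$ such that $|J|=O(1)$, the members of $\cP$ have at most $i$ elements, and $\cF$ differs from $\jn{J,\cP}$ in $O(n^b)$ edges. We know that $(A,\binom A1)$ is a $1$-approximation. We may always enlarge $J$ to a bounded set $J'$, replacing $\cP$ by $\{P\subseteq J':|P|\le i,\ P\cap J\in\cP\}$. An edge of $\cF$ is {\it stray} if its trace has at most $i$ elements and is not in $\cP$. A member of $\jn{J,\cP}\setminus\cF$ is {\it missing}.

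\begin{lemma}\label{le:stray}
If $i\ge2$, an $i$-approximation can be enlarged so that $\jn{J,\cP}$ is $H$-free and there are no stray edges.
\end{lemma}

\begin{proof}
Only $O(1)$ sets of size $i+1$ lie in at least $\frac12\binom nb$ missing sets. Add their vertices to $J$. Then $W=[n]\setminus J$ supports $\cP$: for $|P|=i$ this follows from the choice of $J$, and for $|P|<i$ from the bound $O(n^b)$ on the number of missing sets. So the junta is $H$-free. If $E$ is stray, apply Lemma~\ref{le:move}(b) with $|R|=i$. Nothing is deleted and $\Omega(n^{b+1})$ sets are added. We get an $H$-free family larger than $\cF$, which is impossible.
\end{proof}

Fix an $i$-approximation and a small constant $\eta>0$, to be chosen later. If $i\ge2$, enlarge $J$ as in Lemma~\ref{le:stray}, independently of $\eta$. If $i=1$, let $\cP=\binom A1$, and choose a bounded set $J\supseteq[n]\setminus U$ of size at least $t+2v^2$ such that $\{x\}\cup C(x)\subseteq J$ whenever $x\in C(z)$ for at least $\eta n$ vertices $z$. In this section $O(\cdot)$ may depend on $\eta$, but the constants $c_1,c_2,\dots$ do not.

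For $i=1$ the stray edges lie in $\cF_2$. By Lemma~\ref{le:star}, all but $O(n^{b-1})$ of them are either double and disjoint from $J$, or standard, $R\cup B$, with $B\cap J=\emptyset$. Call the latter {\it light}. For a light edge $R\not\subseteq J$, so $B$ lies in a set of at most $2\eta n$ vertices determined by $R$. A vertex of $B$ leaves at most $v^2$ choices for $R$. Hence
\begin{equation}\label{eq:light}
\text{each vertex lies in the part $B$ of at most $2v^2\eta n^{b-1}$ light edges.}
\end{equation}
Let $\xi$ be the number of light edges, $\zeta$ the number of stray double edges disjoint from $J$, and $\mu$ the number of missing sets. Thus $\xi=0$ unless $i=1$, and $\zeta=0$ unless $i=1$ and $k=4$.

\subsection{Types and the deficiency}

For a $b$-set $B$ outside $J$ define its {\it type} $\cT_B:=\{P\in\binom J{i+1}:P\cup B\in\cF\}$. Call $\cT\subseteq\binom J{i+1}$ {\it good} if $\jn{J,\cP\cup\cT}$ is $H$-free. The empty family is good. Let $M$ be the largest size of a good family, and put $h:=\binom{|J|}{i+1}$. Since $\cF$ is extremal,
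\begin{equation}\label{eq:target}
|\cF|\ge\Phi:=|\jn{J,\cP}|+M\binom{n-|J|}b .
\end{equation}

Let $\varepsilon:=1/(2h+2+2v^2)$, and let $w_0>v$ be a large constant. For each $\cT$ start with $W=[n]\setminus J$. While $|W|>w_0$, delete a vertex $x\in W$ if

($\alpha$) the sets $B\setminus\{x\}$ with $x\in B\subseteq W$ and $\cT_B=\cT$ have $\tau\le v$, or

($\beta$) $(P,x)$ is not extendable in $W$ for some $P\in\cP$.

\noindent
Let $W_\cT$ be the final set if it has more than $w_0$ vertices, and put $W_\cT=\emptyset$ otherwise. A nonempty $W_\cT$ supports $\cP\cup\cT$, and then $\cT$ is good.

Call $B$ {\it regular} if $B\subseteq W_{\cT_B}$, and let $I$ be the number of the other $b$-sets outside $J$. The deletions of kind ($\alpha$) lose $O(n^{b-1})$ sets of type $\cT$ in total. A deletion of kind ($\beta$) loses at most $\binom{|W|}{b-1}$ of them, while $x$ lies in at least $\binom{|W|-v-1}{k-|P|-1}$ missing sets inside $W\cup J$. These missing sets are different for different $x$, and $k-|P|-1\ge b$. So for large enough $w_0$ we have, summing over all $2^h$ types,
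\begin{equation}\label{eq:irr}
I\le\varepsilon\mu+O(n^{b-1}).
\end{equation}
Define the {\it deficiency} of $B$ to be $M-|\cT_B|\ge0$ if $B$ is regular, and $1$ otherwise. Let $\delta$ be the sum of all deficiencies. Counting the edges of $\cF$ by the size of their traces, we get
\begin{equation}\label{eq:count}
|\cF|\le\Phi-\mu-\delta+(h+1)I+\xi+\zeta+O(n^{b-1}).
\end{equation}

For $i=1$ the types are graphs, and we need the following fact:
\begin{equation}\label{eq:local}
\text{if $z\in W_\cT$, then all edges of $\cT-A$ lie in }C^2(z):=C(z)\cup\bigcup_{x\in C(z)}C(x).
\end{equation}
Indeed, for $P\in\cT-A$ there is an edge $P\cup B\in\cF_2$ with $z\in B$ and $B\cap C(z)=\emptyset$. So $P=\{x,y\}$ with $x\in C(z)$. An edge $P\cup B'\in\cF_2$ with $B'\cap C(x)=\emptyset$ then shows that $y\in C(x)$.

The next lemma is the only place where we use that $H$ is an expansion when $k=4$.

\begin{lemma}\label{le:double}
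If $k=4$ and $i=1$, then $4\zeta\le3\delta+v^2I+O(n)$.
\end{lemma}

\begin{proof}
Let $q$ be the least degree of a vertex $s$ of the minimum cross-cut $S$. We begin with two facts.

First, $\cF_2$ is $\cS_q$-free. Each edge of $H$ has at most two vertices of degree greater than one. So a copy of $\cS_q$ in $\cF_2$ gives an embedding of $H_s$ in which all such vertices, except perhaps $s$, go to $U$. Since $U$ supports $\binom A1$, we could then place $S\setminus\{s\}$ on $A$ and move $H$ into $\cF$.

Second, for any set $Z$ of at most $t$ vertices, $H-Z$ has a vertex of degree at least $q-1$. Indeed, $|Z\setminus S|<|S\setminus Z|$, and the bipartite graph of Section~\ref{S:prod} induces a forest between these two sets. So some vertex of $S\setminus Z$ has at most one edge meeting $Z$. If $q\ge3$, it follows that the graph consisting of all pairs of $J$ that meet $A$, together with $q-2$ disjoint stars of size $q-2$ in $J\setminus A$, is good. As every $\cT$ has at most as many pairs meeting $A$, we get
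\begin{equation}\label{eq:M}
M-|\cT|\ge(q-2)^2-|\cT-A|\qquad(q\ge3).
\end{equation}

Split each of the $\zeta$ double edges into two mutual pairs, and call its other four pairs {\it cross pairs}. Let $\kappa(B)\le v^2$ be the number of these edges having $B$ as a cross pair, so that $\sum_B\kappa(B)=4\zeta$. It suffices to show, for each $\cT$, that only $O(n)$ regular pairs $B$ of type $\cT$ have $\kappa(B)>3(M-|\cT|)$.

For such a pair, one of its vertices $w$ has $d\ge\sqrt{\kappa(B)}$ different mutual mates in the edges counted by $\kappa(B)$. These mates form a subset of $C(w)$. If there are more than $2^v(v+v^2)n$ such pairs, then the same $w\in W_\cT$ and the same mates $w_1,\dots,w_d$ occur for more than $v+v^2$ pairs $B=\{w,z\}$. Each vertex lies in at most $v$ mutual pairs. So for each $j$ we can find a double edge $\{w,w_j,z,z'\}$, disjoint from $J$, with $z\in W_\cT$ and with $\{z,z'\}$ avoiding any given $v$ vertices. We obtain a contradiction by showing that $M-|\cT|\ge d^2/3$.

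Let $d\le3$. By \eqref{eq:local} there are $d+1$ vertices of $J\setminus A$ that are isolated in $\cT-A$. Add to $\cT$ a star of size $d$ on these vertices. We claim that the new graph is good. Take a copy of $H$ in its junta, and let $H_0$ consist of the edges that use a new pair. They form a star with at most $d$ edges. Replace the $d+1$ vertices, in this copy, by unused vertices outside $J$. The edges outside $H_0$ then have their traces in $\cP\cup\cT$. As $H$ is an expansion, we can map $H_0$ onto edges $\{w,w_j,z,z'\}$ so that all its vertices of degree greater than one in $H$ go to $w$ or to the vertices $z$. These lie in $W_\cT$, so the copy can be moved into $\cF$. This proves the claim, and $M-|\cT|\ge d\ge d^2/3$.

Let $d\ge4$, and let $\nu$ be the matching number of $\cT-A$. Recall that $\cF_2$ is $\cS_q$-free and that $W_\cT$ supports $\cT$. Looking at stars with center in $J$, we see that the degrees of $\cT-A$ are at most $q-1$. Looking at stars with center $w$, we see that $d+\nu\le q-1$. By Vizing's theorem~\cite{V}, a graph of maximum degree at most $q-1$ is a union of $q$ matchings. So $|\cT-A|\le q(q-1-d)$, and \eqref{eq:M} with $q\ge d+1$ gives
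$$M-|\cT|\ge q(d-3)+4\ge(d-1)^2\ge d^2/3.\qedhere$$
\end{proof}

Combining \eqref{eq:irr}, \eqref{eq:count} and Lemma~\ref{le:double}, we have in all cases
\begin{equation}\label{eq:upper}
|\cF|\le\Phi-\tfrac14(\mu+\delta)+\xi+O(n^{b-1}).
\end{equation}
So by \eqref{eq:target},
\begin{equation}\label{eq:def}
\mu+\delta\le4\xi+O(n^{b-1}).
\end{equation}
In particular, \eqref{eq:light} gives $\mu+\delta\le c_1\eta n^b$.

\subsection{One type dominates}

\begin{lemma}\label{le:step}
If $b\ge2$, there is a good $\cT$ such that $(J,\cP\cup\cT)$ is an $(i+1)$-approximation.
\end{lemma}

\begin{proof}
A {\it block} is a nonempty set $W_\cT$ with $|\cT|=M$; blocks are indexed by their types. Every set $B$ of deficiency zero lies in a block. If a $b$-set $B$ lies in the block $W_\cT$, then $\cT_B\subseteq\cT$, since otherwise Lemma~\ref{le:move}(b) with $R\in\cT_B\setminus\cT$ would give a larger good family. So every $b$-set lying in two blocks has positive deficiency, and two blocks share at most $c_2\eta^{1/b}n$ vertices.

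Each vertex $z$ lies in at most $c_3$ blocks. For $i\ge2$ take $c_3=2^h$. For $i=1$, let $z\in W_\cT$ with $|\cT|=M$. A vertex $x\in J\setminus A$ that is isolated in $\cT-A$ is joined in $\cT$ to all of $A$. Indeed, after adding these pairs the junta is contained in $\jn{J\setminus\{x\},\cP\cup(\cT-\{x\})}$, which is $H$-free, and $\cT$ has maximum size. By \eqref{eq:local}, $\cT$ is therefore determined by its restriction to $A\cup C^2(z)$, a set of at most $t+v+v^2$ vertices.

For small $\eta$, some vertex lies in at least $\frac12\binom n{b-1}$ sets of deficiency zero. Hence there is a block $W=W_\cT$ with $|W|\ge c_4n$, where $c_4>0$. Put $Y':=[n]\setminus(J\cup W)$. Let $y\in Y'$ and $B'\in\binom W{b-1}$. If $B'\cup\{y\}$ has deficiency zero, then $B'$ lies in the intersection of $W$ with one of the at most $c_3$ blocks through $y$. For small $\eta$ this holds for at most half of the sets $B'$. Thus
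\begin{equation}\label{eq:Y}
\delta\ge c_5|Y'|n^{b-1},\qquad c_5>0.
\end{equation}

Next, no light edge $R\cup B$ has $B\subseteq W$. Suppose that one does, so that $i=1$. For small $\eta$ we have $\mu<\binom{|W|-v-1}b$, and hence $(\{a\},x)$ is extendable in $W$ for all $a\in A$ and $x\notin J$. Apply Lemma~\ref{le:move}(b) to $\cP\cup\cT$ and this edge. Only $O(n^{b-1})$ sets are deleted, and $(1-o(1))\binom nb$ new sets are added. We get an $H$-free family of size $\Phi+(1-o(1))\binom nb$. For small $\eta$ this exceeds $|\cF|$, by \eqref{eq:light} and \eqref{eq:upper}, a contradiction.

So the part $B$ of every light edge meets $Y'$, and \eqref{eq:light} gives $\xi\le2v^2\eta|Y'|n^{b-1}$. Fix $\eta$ small enough for the above, and with $8v^2\eta<c_5$. Then \eqref{eq:def} and \eqref{eq:Y} imply $|Y'|=O(1)$. Consequently $\xi$, $\mu$, $\delta$, $I$ and $\zeta$ are all $O(n^{b-1})$. Every set $B\subseteq W$ of deficiency zero has type $\cT$. Hence $\cF$ differs from $\jn{J,\cP\cup\cT}$ in $O(n^{b-1})$ edges.
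\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:junta}]
For $i=1$, Lemma~\ref{le:step} gives an $H$-free junta $\jn{J,\binom A1\cup\Gamma}$ that differs from $\cF$ in $O(n^{k-3})$ edges. Any junta of this form has size
$$t\binom{n-|J|}{k-1}+|\Gamma|\binom{n-|J|}{k-2}=t\binom n{k-1}+(|\Gamma|-t|J|)\binom n{k-2}+O(n^{k-3}).$$
Every $H$-free junta of this form is also a lower bound for $\ex(n,H)$. This proves \eqref{eq:second}.

Repeating Lemma~\ref{le:step}, we reach $i=k-2\ge2$, where $b=1$. There are no stray edges, and \eqref{eq:def} gives $\mu=O(1)$. The types now belong to single vertices. Let $J'$ consist of $J$ and all vertices of the missing sets. Then add to $J'$ the vertices whose type occurs fewer than $v$ times outside $J'$. Still $|J'|=O(1)$.

Among the types occurring outside $J'$ choose one of largest size, and change the edges with $k-1$ vertices in $J$ so that every vertex outside $J'$ gets this type. The new family is a junta on $J'$, and it is at least as large as $\cF$. A copy of $H$ in it has at most $v$ vertices outside $J'$. These can be replaced by vertices that had the chosen type originally, which would give a copy in $\cF$. So the new family is $H$-free, and hence extremal.

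Up to isomorphism there are finitely many pairs $(J,\cP)$ with $|J|\le m$, and the size of each junta is a polynomial in $n$. Among the $H$-free ones, one polynomial is the largest for all large $n$.
\end{proof}

\section{Further problems}

Linearity cannot be weakened to the condition that two edges share at most two vertices. Take an edge $\{a,x_1,\dots,x_{k-1}\}$, and for each $j$ add an edge consisting of $a$, $x_j$ and $k-2$ new vertices. This hypertree has $\sigma=1$. Now put a perfect matching on half of $[n]$, and join each of its pairs to every $(k-2)$-subset of the other half. We get $\Omega(n^{k-1})$ edges and no copy of the hypertree, because every pair in its first edge is split by another edge. Related examples, due to Irwin and Jiang, are described in~\cite{FJ}.

The vertex in Theorem~\ref{th:term} has to be terminal. Let $T$ be a path $uxyw$ with five further leaves at each of $u$ and $w$. Then $\tau=\sigma=3$ for $T^{(3)}$, and deleting the edge $xy$ lowers $\sigma$. Partition $[n]$ into $A$, $Y$, $U$ with $|A|=2$ and $|Y|=6$. Take the triples in $A\cup U$ that meet $A$, and the triples with two vertices in $Y$ and one in $U$. Only the vertices of $A$ are centers of copies of $\cS_6$. So in a copy of $T^{(3)}$ we would have $\{u,w\}=A$ and $x,y\in U$, but no triple avoiding $A$ has two vertices in $U$. The family has $(n-8)(n+7)$ edges, which exceeds $\binom n3-\binom{n-2}3$ for $n>20$. Thus the theorem of F\"uredi and Jiang on critical edges~\cite{FJ} fails for $3$-expansions. This answers in the negative a question of Liu, Song and Yuan~\cite[Section 1.1]{LSY}.

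We have not been able to prove Theorem~\ref{th:junta} for all $4$-uniform linear forests; only Lemma~\ref{le:double} is lacking. For $k=3$ the theorem is false, since $\ex(n,\cS_2)$ depends on $n$ modulo $4$ by a result of Erd\H os and S\'os (see~\cite{F}). The coefficient of the linear term for general $3$-uniform trees remains open. It would also be useful to have a small explicit value of $m(H)$, and a description of $c(T^{(k)})$ directly in terms of $T$.

\end{document}
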